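\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\iy}{\infty}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The fluid phase of the Gross--Pitaevskii equation]{Classification of Ground States in the Fluid Phase of the Nonlocal Gross--Pitaevskii Equation}
\author{Claude}
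\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nonlocal Gross--Pitaevskii equation at positive density describes an infinite Bose gas. Its ground states minimize the energy under compactly supported perturbations. Lewin and Nam showed that the constant solution is a ground state up to a critical chemical potential $\mu_c$, and that it is the only real-valued one at low density. We treat the whole fluid phase $0<\mu<\mu_c$, for a general superstable interaction. In every dimension, a ground state that is real-valued or has no zeros is constant. In the plane, every nonconstant ground state is a vortex of degree $\pm1$ with finite potential energy. At low density, the vortex is unique up to the symmetries of the equation.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Gross--Pitaevskii equation, infinite ground states, Liouville theorem, vortices

\noindent{\bf AMS Classification:} 35Q55, 35Q56, 35B53, 82B26

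\tableofcontents

\section{Introduction}

This paper concerns the ground states of the {\it nonlocal Gross--Pitaevskii equation}
\begin{equation}\tag{GP}\label{GP}
\big(-\Delta+w*|\Psi|^2\big)\Psi=\mu\Psi,
\end{equation}
where $\Psi:\R^d\to\C$, $\mu>0$ is the {\it chemical potential}, and $w$ is an even, integrable interaction with $\int w>0$. The equation has the constant solution $\sqrt{\rho_\mu}$, where $\rho_\mu:=\mu/\int w$. At positive density the total energy is infinite. A solution is therefore called a {\it ground state} if no compactly supported perturbation lowers its energy (see Definition \ref{def:gs}). There is $\mu_c\in(0,\iy]$ such that the constant is a ground state for $\mu<\mu_c$ and is not one for $\mu>\mu_c$. The interval $(0,\mu_c)$ is the {\it fluid phase}.

Our main result is that, throughout the fluid phase and in every dimension, the constant is the only ground state that is real-valued and the only one without zeros, up to a phase factor. In the plane we show that all other ground states are vortices of degree $\pm1$, and we prove uniqueness of the vortex at low density. The method is to bound the energy in a ball by a small multiple of the energy on larger scales, with constants that stay bounded as $\mu\to0$.

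\subsection{Background}
Equation \eqref{GP} with a general interaction goes back to Gross \cite{Gross}. For the contact interaction $w=\delta_0$ it is the Ginzburg--Landau equation \cite{BBH}, whose planar ground states were classified in the 1990s. By the work of Brezis, Merle, and Rivi\`ere \cite{BMR}, Shafrir \cite{Sh}, Sandier \cite{Sa1}, and Mironescu \cite{Mi}, they are the constant and the radial vortex of degree one, up to symmetries. Sandier and Shafrir \cite{SaSh} proved a Liouville theorem in $\R^3$ under a bound on the energy growth. For recent progress on the local equation, see \cite{CWYY,Stable,Global}. We claim no novelty for $w=\delta_0$.

The local theory relies on the maximum principle, a nonnegative energy density, and a Pohozaev identity whose terms have a sign. These are unavailable for general $w$. Under conditions on the Fourier transform of the kernel, de Laire \cite{dL} proved nonexistence results for finite-energy solutions, and Berestycki, Nadin, Perthame, and Ryzhik \cite{BNPR} proved a Liouville theorem for the one-dimensional nonlocal Fisher--KPP equation.

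The closest work is that of Lewin and Nam \cite{LN}, whose setting we adopt. They proved uniform bounds on solutions and established the transition at $\mu_c$. They showed that one-dimensional ground states are positive up to a phase. For small $\mu$, by comparison with the contact interaction, they proved that the constant is the only real-valued ground state, and they constructed a planar vortex. As part of that construction they ruled out vortices of higher degree. To our knowledge, three questions remained open for general $w$: whether uniqueness persists up to $\mu_c$, whether every nonconstant planar ground state is a vortex, and whether the vortex is unique. We answer the first two in the whole fluid phase and the third at low density.

\subsection{Outline of the Paper and the Main Results}
Minimality of the constant at some $\mu'>\mu$ makes the energy at $\mu$ coercive, although its density has no sign. Consequently, a ground state is a quasi-minimizer of the local Ginzburg--Landau energy, in the spirit of Giaquinta and Giusti \cite{GG}, up to an interaction across the boundary. This error is quadratic, and it is small on average over the radius.

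We combine this fact with the averaged projection of Hardt, Kinderlehrer, and Lin \cite{HKL} to show that the energy in a ball of radius $R$ is at most $CR^{d-2}\log^2R$. This is Proposition \ref{prop:growth}. In the plane, a differential inequality removes one logarithm. The ball construction of Jerrard \cite{Je} and Sandier \cite{Sa2} then yields the classification, Theorem \ref{thm:plane}.

The uniqueness of the constant is Theorem \ref{thm:const}. Its hardest case is a complex ground state without zeros in dimension $d\ge3$, because the phase may vary quickly where the modulus is small. We truncate the phase as De Giorgi, Carriero, and Leaci \cite{DCL} do for free discontinuity problems, and show that the truncation is almost harmonic. Finally, Theorem \ref{thm:vortex} on the uniqueness of the vortex follows from an exterior estimate for the difference of two vortices and from the nondegeneracy of the Ginzburg--Landau vortex.

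\subsection{Organization of the Paper}
Section \ref{sec:model} contains the assumptions, the known results that we use, and our statements. Section \ref{sec:lemmas} collects four preliminary lemmas. Proposition \ref{prop:growth} is proved in Section \ref{sec:growth}. Theorems \ref{thm:plane}, \ref{thm:const}, and \ref{thm:vortex} are proved in Sections \ref{sec:plane}, \ref{sec:const}, and \ref{sec:vortex}, respectively.

\subsection{Notation and Basic Definitions}
We write $B_r$ for the open ball of radius $r$ centered at the origin and $A_r:=B_r\setminus B_{r-1}$. The cutoff $\chi_r(x):=\min\{1,(r-|x|)_+\}$ equals $1$ on $B_{r-1}$ and vanishes outside $B_r$. The inner product of $L^2(\R^d)$ is $\ip{\cdot}{\cdot}$, and $\|K\|$ is the total variation of a measure $K$. We identify $\R^2$ with $\C$ and denote the polar angle by $\theta$. For $g:\R^d\to\C$, set
\[
e(g):=|\nabla g|^2+(|g|^2-1)^2,\qquad j(g):=\im(\bar g\nabla g).
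\]
For the ground state $u$ under consideration, $a:=|u|$, $\eta:=a^2-1$, and
\[
E(R):=\int_{B_R}e(u),\qquad M_k(R):=\sup_{t\ge R}\,(R/t)^kE(t).
\]

\section{The model and the main results}\label{sec:model}

\subsection{Assumptions}
Throughout, $w$ satisfies \cite[Assumption 2.1]{LN}:
\begin{itemize}
\item[($A_1$)] $w\in\R_+\delta_0+L^1(\R^d)$ is even and real-valued.
\item[($A_2$)] $w=\eps_w\,\delta_{r_w}*\delta_{r_w}+w_2$, where $\eps_w>0$, $r_w\ge0$, and $\ip{\rho}{w_2*\rho}\ge0$ for all $0\le\rho\in L^2$. Here $\delta_r:=|B_r|^{-1}\one_{B_r}$ for $r>0$.
\item[($A_3$)] For some $s>d$ and $\kappa\ge2r_w$, we have $w_2(x)\ge-\kappa/(1+|x|^s)$ for all $x$, and $w(x)\le\kappa|x|^{-s}$ for $|x|\ge\kappa$.
\end{itemize}
These imply $\int w>0$. Decreasing $s$ and increasing $\kappa$, we assume that $\sigma:=s-d\in(0,1)$. Neither radial symmetry nor a sign of $w$ or $\widehat w$ is required.

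\subsection{Description of the Ground States}
Write $\Psi(x)=\sqrt{\rho_\mu}\,u(\sqrt\mu\,x)$ and $K=K_\mu:=(\int w)^{-1}\mu^{-d/2}w(\cdot/\sqrt\mu)$, so that $\int K=1$. Then \eqref{GP} becomes
\begin{equation}\tag{GP$_\mu$}\label{GPmu}
\Delta u=(K*\eta)\,u.
\end{equation}
In particular, $\dv j(u)=0$. The following is \cite[Definition 2.2]{LN} in these variables.

\begin{definition}[Ground State]\label{def:gs}
Let $u\in H^1_{\rm unif}(\R^d,\C)$ have locally finite interaction energy. It is a ground state if, for every $g$ in the same class that equals $u$ outside a bounded set, and with $\zeta:=|g|^2-1$,
\begin{equation}\label{min}
\int\big(|\nabla g|^2-|\nabla u|^2\big)+\ip{\zeta-\eta}{K*\eta}+\tfrac12\ip{\zeta-\eta}{K*(\zeta-\eta)}\ge0.
\end{equation}
\end{definition}

We only use Lipschitz competitors $g$. Let $\mu_c$ be the supremum of the $\mu$ for which $u\equiv1$ is a ground state. We rely on the following published results.
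\begin{itemize}
\item[($K_1$)] \cite[Lemma 2.3 and Theorem 2.5]{LN} Ground states are real analytic solutions of \eqref{GPmu}. They are bounded in $C^3(\R^d)$, uniformly for $\mu$ in bounded sets.
\item[($K_2$)] \cite{LN} We have $\mu_c>0$, and $\mu_c=\iy$ if and only if $\widehat w\ge0$.
\item[($K_3$)] \cite{Sa1,Mi} If $d=2$ and $K=\delta_0$, a ground state is either a constant of modulus one or, up to translation, phase, and conjugation, the vortex $U=f(|x|)e^{i\theta}$. Here $f(0)=0<f'(0)$, $f$ increases to $1$, and $\nabla U\to0$ at infinity.
\item[($K_4$)] \cite[Theorem 3.2]{PR} Every bounded solution on $\R^2$ of
\begin{equation}\label{lin}
\Delta v=(|U|^2-1)v+2\re(\bar Uv)U
\end{equation}
is a real linear combination of $iU$, $\pl_1U$, and $\pl_2U$.
\end{itemize}

From now on, we fix $\mu_1<\mu_c$ and take $0<\mu\le\mu_1$. Unless stated otherwise, the constants $c,C>0$ depend only on $d$, $w$, and $\mu_1$. In particular, $\|K\|\le C$, and $|K(x)|\le C|x|^{-s}$ for $|x|\ge C$. We fix $\bar a\ge1$ such that all ground states satisfy $|u|\le\bar a$.

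\subsection{The Fluid Phase}
We begin with a bound that holds for every ground state.

\begin{proposition}[Energy Growth]\label{prop:growth}
Let $d\ge1$ and $0<\mu<\mu_c$. Every ground state satisfies
\[
E(R)\le M_d(R)\le CR^{d-2}\log^2R,\qquad R\ge2.
\]
\end{proposition}

In the plane, this bound leads to the following classification.

\begin{theorem}[Planar Ground States]\label{thm:plane}
Let $d=2$, $0<\mu<\mu_c$, and let $u$ be a ground state.
\begin{enumerate}[(i)]
\item We have $\int_{\R^2}(\eta^2+|\nabla a|^2)\le C$ and $|u|\to1$ at infinity. The degree $D$ of $u$ at infinity belongs to $\{-1,0,1\}$.
\item If $D=0$, then $u$ is constant.
\item If $D=\pm1$, then $u=ae^{i(D\theta+\psi)}$ outside a ball, where $\nabla\psi$ is square integrable and $\psi(x)$ has a limit as $|x|\to\iy$. Moreover, $E(R)-2\pi\log R$ converges as $R\to\iy$.
\end{enumerate}
\end{theorem}

The next theorem shows that uniqueness of the constant holds up to the phase transition.

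\begin{theorem}[Uniqueness of the Constant]\label{thm:const}
Let $d\ge1$, $0<\mu<\mu_c$, and let $u$ be a ground state. Then $u$ is a constant of modulus one in each of the following cases:
\begin{enumerate}[(i)]
\item $d=1$;
\item $u$ is real-valued;
\item $u$ has no zeros.
\end{enumerate}
\end{theorem}

If $\widehat w\ge0$, then $\mu_c=\iy$, and every bounded positive solution is a ground state. Indeed, a positive solution makes the operator $-\Delta+K*\eta$ nonnegative, so \cite[Lemma 2.3(iv)]{LN} applies. This gives the following.

\begin{corollary}
If $\widehat w\ge0$, then for all $d\ge1$ and $\mu>0$ the only bounded positive solution of \eqref{GP} is $\sqrt{\rho_\mu}$.
\end{corollary}

\subsection{The Low Density Regime}

\begin{theorem}[Uniqueness of the Vortex]\label{thm:vortex}
Let $d=2$. There exists $\mu_0>0$ such that for $0<\mu<\mu_0$:
\begin{enumerate}[(i)]
\item Every nonconstant ground state has exactly one zero.
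\item Any two nonconstant ground states agree up to a translation, a constant phase, and conjugation.
\item If $w$ is radial, a nonconstant ground state equals $f_\mu(|x|)e^{i\theta}$ up to these symmetries, with $f_\mu>0$ on $(0,\iy)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The existence of a vortex at low density is the subject of \cite[Theorem 2.9]{LN}. Under the hypotheses of that result, Theorem \ref{thm:vortex} shows that there are exactly two ground states up to symmetries, as for $w=\delta_0$. The threshold $\mu_c$ in Theorem \ref{thm:const} is optimal, since beyond it the constant is not a ground state. We do not treat the endpoint $\mu=\mu_c$, the uniqueness of the vortex for $\mu\ge\mu_0$, or the classification of ground states with zeros for $d\ge3$.
\end{remark}

\section{Preliminary Lemmas}\label{sec:lemmas}

The first lemma is the only place where the condition $\mu<\mu_c$ enters.

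\begin{lemma}[Coercivity]\label{lem:coer}
There is $c_0\in(0,1)$ with the following property. If $\tilde a$ is Lipschitz, $0\le\tilde a\le\bar a$, and $\tilde\eta:=\tilde a^2-1$ has compact support, then
\[
\tfrac12\ip{\tilde\eta}{K*\tilde\eta}\ge3c_0\|\tilde\eta\|_2^2-(1-c_0)\|\nabla\tilde a\|_2^2.
\]
\end{lemma}

\begin{proof}
Choose $\mu'>\mu_1$ at which $u\equiv1$ is a ground state, and set $q:=\mu_1/\mu'<1$. Apply \eqref{min} at $\mu'$ with $g=\tilde a(\sqrt{\mu/\mu'}\,\cdot)$. After a change of variables,
\[
\tfrac12\ip{\tilde\eta}{K_\mu*\tilde\eta}\ge-\frac{\mu}{\mu'}\|\nabla\tilde a\|_2^2\ge-q\|\nabla\tilde a\|_2^2.
\]
The multiplier of convolution with $K$ is $\widehat w(\sqrt\mu\,\omega)/\widehat w(0)$. It is bounded, and it is at least $1/2$ for $|\omega|\le c$. Hence it is at least $1/2-C|\omega|^2$ everywhere. Since $|\nabla\tilde\eta|\le2\bar a|\nabla\tilde a|$, we also have
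\[
\tfrac12\ip{\tilde\eta}{K*\tilde\eta}\ge\tfrac14\|\tilde\eta\|_2^2-C\|\nabla\tilde a\|_2^2.
\]
Take a convex combination of the two inequalities, with a small weight on the second.
\end{proof}

To localize the energy, let $r\ge2$, $\eta_r:=\eta\one_{B_r}$, and
\[
F(r):=\int_{B_r}|\nabla u|^2+\tfrac12\ip{\eta_r}{K*\eta_r},\qquad G(u):=|\nabla u|^2-|\nabla a|^2+c_0\eta^2\ge0.
\]
Let $S_r(x)$ be the set of points $y$ such that exactly one of $x,y$ belongs to $B_r$. The boundary errors are measured by
\[
T_r(x):=\one_{A_r}(x)+\int_{S_r(x)}|K(x-y)|\,dy\le C,\qquad\tau(r):=\int T_r\,e(u).
\]
A Dirac mass in $K$ does not contribute to $T_r$.

\begin{lemma}[Comparison]\label{lem:comp}
Let $u$ be a ground state, and let $g$ be Lipschitz and equal to $u$ outside $B_r$. Then
\begin{align}
F(r)&\ge\int_{B_r}G(u)+c_0\int_{B_r}(|\nabla a|^2+\eta^2)-C\tau(r)\ge c_0E(r)-C\tau(r),\label{lower}\\
F(r)&\le\int_{B_r}|\nabla g|^2+C\int_{B_r}(|g|^2-1)^2+C\tau(r).\label{upper}
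\end{align}
In particular,
\begin{equation}\label{quasi}
E(r)\le C\int_{B_r}e(g)+C\tau(r).
\end{equation}
Moreover, for $R\ge2$,
\begin{equation}\label{avg}
\frac1R\int_R^{2R}\tau(r)\,dr\le CR^{-\sigma}M_d(R).
\end{equation}
\end{lemma}

\begin{proof}
Set $\tilde a:=1+\chi_r(a-1)$. Then $\tilde\eta$ lies between $0$ and $\eta_r$, and it equals $\eta_r$ outside $A_r$. Therefore $\|\eta_r-\tilde\eta\|_2^2\le\tau(r)$, $\|\tilde\eta\|_2^2\ge\|\eta_r\|_2^2-\tau(r)$, and $\|\nabla\tilde a\|_2^2\le\int_{B_r}|\nabla a|^2+C\tau(r)$. By Young's inequality,
\[
\tfrac12\big|\ip{\eta_r}{K*\eta_r}-\ip{\tilde\eta}{K*\tilde\eta}\big|\le\|K\|\,\|\eta_r\|_2\|\eta_r-\tilde\eta\|_2\le c_0\|\eta_r\|_2^2+C\tau(r).
\]
Now Lemma \ref{lem:coer} gives \eqref{lower}.

With $\zeta_r:=(|g|^2-1)\one_{B_r}$, inequality \eqref{min} reads
\[
F(r)\le\int_{B_r}|\nabla g|^2+\tfrac12\ip{\zeta_r}{K*\zeta_r}+\ip{\zeta_r-\eta_r}{K*(\eta-\eta_r)}.
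\]
The last term only couples points on opposite sides of $\pl B_r$. By $2|\alpha\beta|\le\alpha^2+\beta^2$, it is at most $C\|\zeta_r\|_2^2+C\tau(r)$. This proves \eqref{upper}.

For given $x$ and $y$, the set of $r$ with $y\in S_r(x)$ has length at most $|x-y|$. Hence
\[
\frac1R\int_R^{2R}T_r(x)\,dr\le\frac1R+\int|K(z)|\min\{1,|z|/R\}\,dz\le CR^{-\sigma}.
\]
For $|x|\ge4R$ and $r\le2R$, we also have $T_r(x)\le CR^d|x|^{-s}$. The left side of \eqref{avg} is thus at most $CR^{-\sigma}\sum_{i\ge2}2^{-is}E(2^iR)$. Since $s>d$, \eqref{avg} follows.
\end{proof}

The next lemma applies when $u$ is close to a constant after a change of phase.

\begin{lemma}[Gluing]\label{lem:glue}
Let $u$ be a ground state, $\Theta$ a real Lipschitz function with compact support, and $z\in\C$ with $|z|=1$. Set $u':=e^{-i\Theta}u$ and $X:=\int a^2|\nabla\Theta|^2$. Then, for $R\ge2$,
\[
E(R)\le C\Big(X+R^{-\sigma}M_d(R)+\frac1R\int_{B_{2R}}|u'-z|^2\Big).
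\]
\end{lemma}

\begin{proof}
We have $|u'|=a$. Since $\dv j(u)=0$,
\[
\int\big(|\nabla u'|^2-|\nabla u|^2\big)=X-2\int j(u)\cdot\nabla\Theta=X.
\]
So $u'$ satisfies \eqref{min} with $-X$ on the right side. The proof of \eqref{quasi} then applies to $u'$, with an additional error $CX$. Each of $e(u)$ and $e(u')$ is bounded by twice the other plus $2a^2|\nabla\Theta|^2$. Take $g:=u'+\chi_r(z-u')$. Then $e(g)=0$ in $B_{r-1}$, and $e(g)\le C(e(u')+|u'-z|^2)$ in $A_r$. Hence
\[
E(r)\le C\Big(X+\tau(r)+\int_{A_r}|u'-z|^2\Big).
\]
Average over $r\in[R,2R]$ and use \eqref{avg}.
\end{proof}

\begin{lemma}[Iteration]\label{lem:iter}
Suppose that $M_k$ is finite and that $E(R)\le\frac12M_k(R)+\Phi(R)$ for $R\ge R_0$, where $R^{-k}\Phi(R)$ is nonincreasing. Then $M_k(R)\le2\Phi(R)$ for $R\ge R_0$.
\end{lemma}

\begin{proof}
The function $R^{-k}M_k(R)$ is nonincreasing. Thus $t^{-k}E(t)\le R^{-k}(\frac12M_k(R)+\Phi(R))$ for $t\ge R\ge R_0$. Take the supremum over $t$.
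\end{proof}

Note that $M_d(R)\le CR^d$, because $e(u)$ is bounded.

\section{Proof of Proposition \ref{prop:growth}}\label{sec:growth}

Let $R\ge4$ and $r\in[R,2R]$. Let $h$ be harmonic in $B_{r-1}$ and equal to $u$ elsewhere. For $d\ge2$, expansion in spherical harmonics and the Cauchy--Schwarz inequality give
\[
\int_{B_{r-1}}|\nabla h|^2\le\|u\|_{L^2(\pl B_{r-1})}\|\nabla u\|_{L^2(\pl B_{r-1})}.
\]
For $d=1$ the integral is at most $C/R$. In both cases,
\begin{equation}\label{harm}
\int_{B_{r-1}}|\nabla h|^2\le CR^{(d-1)/2}\Big(\int_{\pl B_{r-1}}e(u)\Big)^{1/2}+CR^{d-2}.
\end{equation}

{\bf Projection onto the circle:} For $p\in\C$ with $|p|\le1/2$ and $z\ne p$, let $\pi_p(z)$ be the point where the ray from $p$ through $z$ meets the unit circle. Set
\[
\Pi_p(z):=\min\{1,R|z-p|\}\,\pi_p(z),\qquad\Pi_p(p):=0.
\]
This map fixes the unit circle, and $|D\Pi_p(z)|\le C/\max\{|z-p|,1/R\}$. Also, $|\Pi_p(u)-u|\le C|\eta|$. This is clear where $a<3/4$. Elsewhere it follows from the Lipschitz bound along the segment from $u$ to $u/a$.

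Take $g:=\chi_r\Pi_p(h)+(1-\chi_r)h$. In $B_{r-1}$ we have $|g|\le1$, with equality unless $|h-p|<1/R$. In $A_r$ we have $e(g)\le C(|\nabla(\Pi_p(u))|^2+e(u))$. For each $z$, the average over $p$ of $|D\Pi_p(z)|^2$ is at most $C\log R$, and that of $\one_{\{|z-p|<1/R\}}$ is at most $CR^{-2}$. Therefore, for some $p$,
\[
\int_{B_r}e(g)\le C\log R\,\Big(\int_{B_{r-1}}|\nabla h|^2+\tau(r)\Big)+CR^{d-2}.
\]

{\bf Conclusion:} Insert this bound and \eqref{harm} in \eqref{quasi}, and average over $r$. By \eqref{avg} and $E(2R)\le2^dM_d(R)$,
\[
E(R)\le C\log R\,\Big(R^{(d-2)/2}M_d(R)^{1/2}+R^{-\sigma}M_d(R)+R^{d-2}\Big).
\]
For $R\ge C$, the right side is at most $\frac12M_d(R)+CR^{d-2}\log^2R$. Lemma \ref{lem:iter} gives the claim for these $R$. For the remaining ones, use $M_d(R)\le CR^d$. \qed

\section{Proof of Theorem \ref{thm:plane}}\label{sec:plane}

\subsection{Preliminary Results: Matching Energy Bounds}
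Let $d=2$ and set
\[
b(r):=r\int_{\pl B_r}e(u)+\tau(r).
\]
By \eqref{avg} and Proposition \ref{prop:growth},
\begin{equation}\label{tauint}
\int_2^\iy\tau(r)\,\frac{dr}r\le C.
\end{equation}
Call $r\ge2$ {\it regular} if $b(r)\le\eps_0r$. Since $\nabla u$ is bounded, we can fix $\eps_0$ so small that $a\ge1/2$ on $\pl B_r$ for every regular $r$. The degree $D(r)$ of $u$ on this circle then satisfies $D(r)^2\le Cb(r)$, by the Cauchy--Schwarz inequality.

\begin{lemma}[Upper Bound]\label{lem:up}
If $r$ is regular, then $F(r)\le2\pi|D(r)|\log r+Cb(r)$.
\end{lemma}

\begin{proof}
By conjugation, assume that $D:=D(r)\ge0$. If $D=0$, set $g_0:=1$. Otherwise, set
\[
g_0(x):=\Gamma\big((2x/r)^D\big),\qquad\Gamma(y):=\frac{y-1}{\max\{|y-1|,1/r\}}.
\]
The holomorphic map $x\mapsto(2x/r)^D$ covers $B_{2^D}$ exactly $D$ times as $x$ ranges over $B_r$. By conformal invariance,
\[
\int_{B_r}|\nabla g_0|^2\le D\int_{|y-1|<2^{D+1}}|\nabla\Gamma|^2\le2\pi D\log r+CD^2.
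\]
On the set $\{|g_0|<1\}$, the derivative of this holomorphic map has modulus at least $D/(2r)$. Hence that set has area at most $4\pi$. On the annulus $3r/4\le|x|\le r$ we have $|g_0|=1$ and $|\nabla g_0|\le4D/r$, and $g_0$ has degree $D$ there.

On $\pl B_r$, write $u=ag_0e^{i\psi}$ with $\psi$ single-valued. After multiplying $g_0$ by a constant phase, $\psi$ has mean zero. Denoting the tangential derivative by a prime, we have $r\int_{\pl B_r}|\psi'|^2\le Cb(r)$. Extend $a$ and $\psi$ from $\pl B_r$ as $0$-homogeneous functions. Let $\xi(x):=(4|x|/r-3)_+$, and in $B_r$ set
\[
g:=g_0\,\big(1+\xi(a-1)\big)\,e^{i\xi\psi}.
\]
By Wirtinger's inequality, the integral of $e(g)$ over the annulus is at most $Cb(r)$. The lemma follows from \eqref{upper}.
\end{proof}

\begin{lemma}\label{lem:radii}
We have $\liminf_{r\to\iy}b(r)\le C$.
\end{lemma}

\begin{proof}
Suppose that $b(r)\ge\beta\ge1$ for all large $r$. Set $Y(t):=\int_2^{e^t}b(r)\,dr/r$. By \eqref{tauint} and Proposition \ref{prop:growth}, $|Y(t)-E(e^t)|\le C$ and $Y(t)\le Ct^2$. Let $t$ be large. If $e^t$ is regular, then \eqref{lower} and Lemma \ref{lem:up} give
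\[
Y\le C\big(t\sqrt{Y'}+Y'\big).
\]
Hence $Y'\ge c\min\{Y^2/t^2,Y\}\ge cY^2/t^2$. If $e^t$ is not regular, the last inequality holds because $Y'>\eps_0e^t$. Integrating $(-1/Y)'\ge c/t^2$ from $t$ to infinity gives $Y(t)\le t/c$. Since $\liminf Y(t)/t\ge\beta$, we get $\beta\le1/c$.
\end{proof}

We may therefore choose regular radii $r_i\to\iy$ with $b(r_i)\le C$ and with a common degree $D$, where $|D|\le C$. By \eqref{lower} and Lemma \ref{lem:up},
\begin{equation}\label{budget}
\int_{B_{r_i}}G(u)+c_0\int_{B_{r_i}}(|\nabla a|^2+\eta^2)\le2\pi|D|\log r_i+C.
\end{equation}

For the lower bound, consider a circle $S$ of radius $t$ on which $u=ae^{i\varphi}$ has degree $n\ne0$ and $a\ge1/2$. With $\lambda:=\operatorname{sign}(n)/t$,
\[
a^2|\varphi'|^2\ge2\lambda\varphi'-\lambda^2a^{-2}\ge2\lambda\varphi'-t^{-2}-4t^{-2}|\eta|\ge2\lambda\varphi'-t^{-2}-c_0\eta^2-Ct^{-4}.
\]
Integrating, we obtain
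\begin{equation}\label{circle}
t\int_SG(u)\ge4\pi|n|-2\pi-Ct^{-2}\ge2\pi|n|(1-Ct^{-2}).
\end{equation}
This computation does not use the equation, so it applies to any Lipschitz map.

We recall the ball growth procedure \cite[Theorem 4.2]{SS}. Start from finitely many disjoint closed discs, and multiply all radii by $e^t$ as time $t$ increases. When two discs meet, replace them by one disc that contains both and whose radius is the sum of their radii. The sum of all radii at time $t$ is $e^t$ times its initial value.

\begin{lemma}[Lower Bound]\label{lem:low}
Let $r$ be regular, and extend $u$ from $B_r$ by $\tilde u(x):=u(rx/|x|)$ for $|x|\ge r$. Suppose that $\{|\tilde u|<1/2\}$ is covered by disjoint closed discs that meet $B_r$, have radii at least $1$, and have total radius $r_*<r$. Let $\nu(t)$ be the sum of the absolute degrees of $\tilde u$ around the discs at time $t$ of the growth. Then $\nu(t)\ge|D(r)|$ and
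\[
\int_{B_r}G(u)\ge2\pi\int_0^{\log(r/r_*)}(1-Ce^{-2t})_+\,\nu(t)\,dt-Cb(r).
\]
\end{lemma}

\begin{proof}
The degrees around the discs add up to $D(r)$. Up to time $\log(r/r_*)$ the discs stay in $\overline{B_{3r}}$, and at time $t$ their radii are at least $e^t$. Integrate \eqref{circle} over the disjoint annuli swept out by their boundaries. Then subtract $\int_{B_{3r}\setminus B_r}G(\tilde u)\le Cb(r)$.
\end{proof}

\subsection{Proof of (i)}
Let $r=r_i$ and $P:=\int_{B_r}\eta^2$. Choose a maximal $1$-separated subset of $\{a<1/2\}\cap B_r$, and let $N$ be its cardinality. Since $\nabla u$ is bounded, $N\le CP$. The closed unit discs around these points cover $\{a<1/2\}\cap B_r$. Merge them into disjoint discs of total radius $N$. Lemma \ref{lem:low} gives
\[
\int_{B_r}G(u)\ge2\pi|D|\log\frac r{1+N}-C.
\]
This inequality is trivial if $N\ge r$, and also if $N=0$, since then $D=0$. Together with \eqref{budget}, it yields
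\[
c_0P+c_0\int_{B_r}|\nabla a|^2\le C\log(1+CP)+C.
\]
So the left side is at most $C$, and we let $i\to\iy$. As $\eta$ is Lipschitz and square integrable, it tends to zero at infinity. Thus $D$ is the degree at infinity. If $D\ne0$, the first inequality in \eqref{circle} on large centered circles, together with \eqref{budget}, gives $4\pi|D|-2\pi\le2\pi|D|$. Hence $|D|=1$.

\subsection{Proof of (ii)}
If $D=0$, then \eqref{budget} shows that $e(u)$ is integrable. By \eqref{tauint}, $\int_2^\iy b(r)\,dr/r<\iy$, so $b(r)\to0$ along a sequence $r\to\iy$. Along this sequence, \eqref{lower} and Lemma \ref{lem:up} give $E(r)\le Cb(r)\to0$. Thus $e(u)\equiv0$.

\subsection{Proof of (iii)}
By conjugation, assume that $D=1$. Outside a ball, $a\ge1/2$ and $u=ae^{i(\theta+\psi)}$. Since $\nabla\theta\cdot\nabla\psi$ has mean zero on centered circles,
\[
\int_{\pl B_t}\big(|\nabla u|^2-|\nabla a|^2\big)=\frac{2\pi}t+\int_{\pl B_t}\Big(a^2|\nabla\psi|^2+\frac{\eta}{t^2}+2\eta\nabla\theta\cdot\nabla\psi\Big).
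\]
The function $\eta/|x|^2$ is integrable at infinity, and $|2\eta\nabla\theta\cdot\nabla\psi|\le\frac18|\nabla\psi|^2+8\eta^2/|x|^2$. So \eqref{budget} shows that $\nabla\psi$ is square integrable outside a ball. The same identity then gives the convergence of $E(R)-2\pi\log R$.

We use the following consequence of the De Giorgi--Moser bound \cite[Theorem 8.17]{GT}, the Poincar\'e inequality, and scaling. If $\dv(\Lambda\nabla\psi)=\dv H$ on $\{|x|>R/2\}\subset\R^2$, with a scalar coefficient $c\le\Lambda\le C$, then
\begin{equation}\label{DG}
\osc_{\{R\le|x|\le2R\}}\psi\le C\Big(\|\nabla\psi\|_{L^2(|x|>R/2)}+\sup_{|x|>R/2}|x||H(x)|\Big).
\end{equation}
In our case, $\dv j(u)=0$ reads $\dv(a^2\nabla\psi)=-\dv(\eta\nabla\theta)$. So the oscillation in \eqref{DG} tends to zero. Let $m(t)$ be the mean of $\psi$ on $\pl B_t$. The flux of $j(u)$ through $\pl B_t$ vanishes, which gives
\[
2\pi t\,m'(t)=-\int_{\pl B_t}\eta\,\pl_r\psi.
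\]
Hence $m'$ is integrable at infinity, and $\psi$ has a limit. \qed

\section{Proof of Theorem \ref{thm:const}}\label{sec:const}

In this section, constants may depend on $u$, and $o(1)$ refers to the limit $R\to\iy$.

\subsection{Proof of (i)}
For $d=1$, Proposition \ref{prop:growth} gives $E(R)\to0$. Hence $e(u)\equiv0$.

\subsection{Proof of (ii)}
Let $d\ge2$ and $W(t):=\int_0^t|1-y^2|\,dy$. Then $|\nabla W(u)|\le e(u)$. If $m$ is the mean of $W(u)$ on $B_{2R}$, the Sobolev--Poincar\'e inequality gives
\[
\|W(u)-m\|_{L^{d/(d-1)}(B_{2R})}\le CE(2R).
\]
Choose $z\in\{-1,1\}$ with $zm\ge0$. On $\{zu\le-1/2\}$ we have $|W(u)-m|\ge W(1/2)$. So this set has measure at most $CE(2R)^{d/(d-1)}$ in $B_{2R}$. On its complement, $|u-z|\le2|\eta|$. Proposition \ref{prop:growth} gives $E(2R)=o(R^{d-1})$, and therefore
\[
\frac1R\int_{B_{2R}}|u-z|^2\le\frac CR\big(1+E(2R)^{1/(d-1)}\big)E(2R)\le o(1)M_d(R).
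\]
Lemma \ref{lem:glue} with $\Theta=0$ gives $E(R)\le\frac12M_d(R)$ for large $R$. Lemma \ref{lem:iter} with $\Phi=0$ shows that $E\equiv0$.

\subsection{Proof of (iii)}
For $d=2$ the degree at infinity is zero, and Theorem \ref{thm:plane} applies. Let $d\ge3$, and suppose that $u$ is not constant. Write $u=ae^{i\varphi}$ with $\varphi$ real analytic on $\R^d$, so that $j:=j(u)=a^2\nabla\varphi$. By (ii), $\varphi$ is not constant. Hence its level sets have measure zero.

Fix $\Lambda\ge8$. The constants $C$ below do not depend on $\Lambda$, while the $o(1)$ terms may. For large $R$, set
\[
L:=\Lambda R,\qquad\mathcal E:=E(L),\qquad\ell:=\mathcal E^{1/(2(d-1))}.
\]
Then $\ell\ge c$, and $\ell^2=o(R)$ by Proposition \ref{prop:growth}. Let $\vartheta:=\min\{1,(4a-1)_+\}$. This function vanishes where $a\le1/4$ and equals $1$ where $a\ge1/2$. It satisfies
\begin{equation}\label{vartheta}
\int_{B_L}|\nabla\vartheta|+|B_L\cap\{\vartheta<1\}|\le C\mathcal E,\qquad\vartheta|\nabla\varphi|\le4|\nabla u|.
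\end{equation}

{\bf Truncation of the phase:} Let $m$ be the median of $\varphi$ in $B_L$, and let $V(t):=|B_L\cap\{\varphi>t\}|$. For $t\ge m$, the function $\vartheta\one_{\{\varphi>t\}}$ vanishes on at least half of $B_L$. The Sobolev inequality for functions of bounded variation and \eqref{vartheta} give, for almost every such $t$,
\[
\big(V(t)-C\mathcal E\big)_+^{(d-1)/d}\le C\mathcal E+C\int_{B_L\cap\{\varphi=t\}}\vartheta\,d\mathcal H^{d-1}.
\]
Set $V_0:=C_0\mathcal E^{d/(d-1)}=C_0\ell^2\mathcal E$, with $C_0$ a large constant. For large $R$, we have $V_0<|B_L|/2$, so there is $t_+>m$ with $V(t_+)=V_0$. For $m<t<t_+$, the two terms $C\mathcal E$ can be absorbed:
\[
V(t)^{(d-1)/d}\le C\int_{B_L\cap\{\varphi=t\}}\vartheta\,d\mathcal H^{d-1}.
\]
Put $\phi_+:=(\min\{\varphi,t_+\}-m)_+$, $2^*:=2d/(d-2)$, and $\gamma:=2(d-1)/(d-2)$. With norms taken on $B_L$, Minkowski's inequality and the coarea formula give
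\[
\|\phi_+\|_{2^*}^\gamma\le\gamma\int_m^{t_+}(t-m)^{\gamma-1}V(t)^{(d-1)/d}\,dt\le C\int_{B_L}\phi_+^{\gamma-1}\vartheta|\nabla\varphi|\le C\|\phi_+\|_{2^*}^{\gamma-1}\mathcal E^{1/2}.
\]
Thus $\|\phi_+\|_{2^*}\le C\mathcal E^{1/2}$. Since $\phi_+=t_+-m$ on a set of measure $V_0$, we also get $t_+-m\le C\ell$.

Define $t_-<m$ in the same way. Let $\phi$ be the truncation of $\varphi-m$ at the levels $t_\pm-m$, and let $S:=B_L\setminus\{t_-<\varphi<t_+\}$. We have shown that
\begin{equation}\label{trunc}
\|\phi\|_{2^*}\le C\mathcal E^{1/2},\qquad\|\phi\|_\iy\le C\ell,\qquad|S|\le C\ell^2\mathcal E.
\end{equation}

{\bf Harmonic approximation:} In $B_L$,
\[
|\nabla(\vartheta\phi)-j|\le|\phi||\nabla\vartheta|+C|\nabla u|\,(|\eta|+\one_S).
\]
By \eqref{vartheta} and \eqref{trunc}, the integral of the right side is at most
\[
C\ell\mathcal E=C\ell^d\mathcal E^{1/2}=o(L^{d/2}\mathcal E^{1/2}).
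\]
Also, $\int_{B_L}|j|\le CL^{d/2}\mathcal E^{1/2}$. Hence the functions
\[
y\mapsto L^{(d-2)/2}\mathcal E^{-1/2}(\vartheta\phi)(Ly)
\]
are bounded in $W^{1,1}(B_1)\cap L^{2^*}(B_1)$, and so they are precompact in $L^2(B_1)$. Since $\dv j=0$, every limit point as $R\to\iy$ is harmonic, with $L^2$ norm at most $C$. The squared $L^2(B_{4/\Lambda})$ distance of such a function from the constants is at most $C\Lambda^{-d-2}$. Moreover, $\int_{B_L}|\phi-\vartheta\phi|^2\le C\ell^2\mathcal E=o(R^2\mathcal E)$. Denoting by $\bar\phi$ the mean of $\phi$ on $B_{4R}$, we conclude that
\begin{equation}\label{excess}
R^{-2}\int_{B_{4R}}|\phi-\bar\phi|^2\le\big(C\Lambda^{-d}+o(1)\big)\mathcal E.
\end{equation}

{\bf Removal of the phase:} Let $0\le\chi\le1$ be supported in $B_{4R}$ and equal to $1$ on $B_{2R}$, with $|\nabla\chi|\le C/R$. Test $\dv j=0$ with $\chi^2(\phi-\bar\phi)$. On $B_L\setminus S$ we have $j=a^2\nabla\phi$. On $S$ we have $\nabla\phi=0$ almost everywhere, so the contribution of $S$ is at most
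\[
CR^{-1}\ell\,|S|^{1/2}\mathcal E^{1/2}\le CR^{-1}\ell^2\mathcal E=o(\mathcal E).
\]
By Young's inequality and \eqref{excess}, the function $\Theta:=\chi(\phi-\bar\phi)$ satisfies
\[
X=\int a^2|\nabla\Theta|^2\le CR^{-2}\int_{B_{4R}}|\phi-\bar\phi|^2+o(\mathcal E)\le\big(C\Lambda^{-d}+o(1)\big)\mathcal E.
\]
On $B_{2R}\setminus S$ we have $e^{-i\Theta}u=az$, where $z:=e^{i(m+\bar\phi)}$. Therefore
\[
\frac1R\int_{B_{2R}}|e^{-i\Theta}u-z|^2\le\frac CR(\mathcal E+|S|)=o(\mathcal E).
\]
Now apply Lemma \ref{lem:glue}. Since $\mathcal E\le\Lambda^{d-1}M_{d-1}(R)$ and $M_d\le M_{d-1}$,
\[
E(R)\le\big(C\Lambda^{-1}+o(1)\big)M_{d-1}(R).
\]
The function $M_{d-1}$ is finite by Proposition \ref{prop:growth}. Choose $\Lambda$ large. Lemma \ref{lem:iter} gives $E\equiv0$, a contradiction. \qed

\section{Proof of Theorem \ref{thm:vortex}}\label{sec:vortex}

Let $\mu_n\to0$, and let $u_n$ be nonconstant ground states for $K_n:=K_{\mu_n}$. By Theorem \ref{thm:plane} and conjugation, we may assume that they have degree $1$.

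By ($K_1$), any sequence of translates of $u_n$ has a subsequence that converges in $C^2_{\rm loc}$. The kernels $K_n$ form an approximate identity. So we can pass to the limit in \eqref{min} with $g=u_n+h$, for any fixed $h$ with compact support. Every limit is therefore one of the functions in ($K_3$). The zero of $U$ is nondegenerate, and it persists under $C^1$ perturbations. Arguing by contradiction along translates, we obtain two facts.
\begin{itemize}
\item[(a)] For large $n$, every zero of $u_n$ is nondegenerate. Distinct zeros are at distance at least $L_n$, for some $L_n\to\iy$.
\item[(b)] For every $\eps>0$ there is $R_\eps\ge1$ such that, for large $n$, $|\eta_n|+|\nabla u_n|\le\eps$ at all points at distance at least $R_\eps$ from the zeros of $u_n$.
\end{itemize}
For (b), note that a limit of translates that move away from the zeros has no zero, and hence is constant.

\subsection{Proof of (i)}
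For large $n$, the number $N$ of zeros of $u_n$ is finite and positive, and each zero has degree $\pm1$. By (b), the discs of radius $R_{1/2}$ around the zeros cover $\{|u_n|<1/2\}$. Apply Lemma \ref{lem:low} to these discs, with $n$ fixed and $r=r_i$ large. No discs merge before time $t_n:=\log(L_n/(3R_{1/2}))$. So $\nu(t)=N$ up to that time, and $\nu(t)\ge1$ afterwards. Therefore
\[
\int_{B_{r_i}}G(u_n)\ge2\pi\log r_i+2\pi(N-1)t_n-CN.
\]
The constant in \eqref{budget} does not depend on $n$, so $2\pi(N-1)t_n\le CN$. Since $t_n\to\iy$, we get $N=1$ for large $n$. The sequence was arbitrary, and (i) follows.

\subsection{Proof of (ii)}
Suppose that $u_n$ and $\tilde u_n$ are ground states of degree $1$ at $\mu_n\to0$ that are not related by a translation and a phase. Translate their zeros to the origin, and choose their phases so that both are positive at $x_*:=(1,0)$. Then both sequences converge to $U$ in $C^2_{\rm loc}$. The difference $h_n:=\tilde u_n-u_n$ is not identically zero, vanishes at the origin, and is real at $x_*$. We omit the index $n$ when possible, and a tilde marks the quantities associated with $\tilde u$.

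On $\R^2\setminus\{0\}$, write $\tilde u/u=e^\xi$, where $\xi=\alpha+i\beta$ and $\beta(x_*)=0$. Then $\xi_n\to0$ locally uniformly there. Set $\varrho:=\tilde\eta-\eta$ and $J:=j(\tilde u)-j(u)$, so that $\dv J=0$ on $\R^2$. Away from the origin, \eqref{GPmu} gives
\begin{equation}\label{xi}
\Delta\xi+\Big(\frac{\nabla u}u+\frac{\nabla\tilde u}{\tilde u}\Big)\cdot\nabla\xi=K*\varrho,\qquad J=\tilde a^2\nabla\beta+\varrho\,\im\frac{\nabla u}u.
\end{equation}
By Theorem \ref{thm:plane}, $\varrho\in L^2(\R^2)$. On $\{|x|>1\}$, the same theorem shows that $\alpha\in H^1$, that $\nabla\beta\in L^2$, and that $\beta$ is bounded.

{\bf Exterior estimate:} Let $\eps>0$ be small, and take $R=R_\eps$ from (b) for both sequences. Let $0\le\chi\le1$ be a smooth function that vanishes on $B_R$ and equals $1$ outside $B_{2R}$. Put
\[
\lambda:=\|h\|_{H^1(B_{2R})},\qquad Q^2:=\|\chi\alpha\|_{H^1}^2+\|\nabla(\chi\beta)\|_2^2<\iy.
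\]
By analyticity, $\lambda>0$. We claim that, for a suitable $\eps$ and all large $n$,
\begin{equation}\label{ext}
Q\le C_R\lambda.
\end{equation}
Here $C_R$ may depend on $R$ but not on $n$, and $C$ depends on neither.

On $B_{2R}\setminus B_R$, $\xi$ is the principal logarithm of $1+h/u$. So its $H^1$ norm there is at most $C_R\lambda$. Outside $B_R$ we have $\varrho=a^2(e^{2\alpha}-1)=(2+O(\eps))\alpha$. Hence
\begin{equation}\label{rho}
\|\varrho-2\chi\alpha\|_2\le C\eps Q+C_R\lambda.
\end{equation}
Test the real part of the first equation in \eqref{xi} with $\chi^2\alpha$. The coefficient of $\nabla\xi$ is $O(\eps)$ outside $B_R$, and $\|\chi^2\alpha-\chi\alpha\|_2\le C_R\lambda$. With \eqref{rho}, we get
\[
\|\nabla(\chi\alpha)\|_2^2+2\ip{\chi\alpha}{K*(\chi\alpha)}\le C\eps Q^2+C_R\lambda(Q+\lambda).
\]
The multiplier of $K_n$ is bounded, and it is at least $1/2$ for $|\omega|\le c/\sqrt{\mu_n}$. For large $n$, the left side is therefore at least $\frac12\|\chi\alpha\|_{H^1}^2$.

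Next, $J\in L^2(\R^2)$ is divergence free, and $\chi\beta$ is bounded with gradient in $L^2$. Using logarithmic cutoffs at infinity, we find that $\int J\cdot\nabla(\chi\beta)=0$. The annulus $B_{2R}\setminus B_R$ contributes at most $C_R\lambda^2$ to this integral. By \eqref{xi} and \eqref{rho},
\[
\|\nabla(\chi\beta)\|_2^2\le C\eps Q^2+C_R\lambda(Q+\lambda).
\]
Add the two estimates and fix $\eps$ small. This proves \eqref{ext}.

{\bf Passage to the linearized equation:} Set $v_n:=h_n/\lambda_n$. By \eqref{ext} and \eqref{rho}, $\varrho_n/\lambda_n$ is bounded in $L^2(\R^2)$. By \eqref{ext} and the Poincar\'e inequality, $\xi_n/\lambda_n$ is bounded in $H^1(B_t\setminus B_R)$ for each $t$. Hence $v_n$ is bounded in $L^2_{\rm loc}$. The equation
\[
\Delta v_n=(K_n*\tilde\eta_n)v_n+\big(K_n*(\varrho_n/\lambda_n)\big)u_n
\]
then bounds $v_n$ in $H^2_{\rm loc}$. Along a subsequence, $v_n\to v$ in $H^1_{\rm loc}$ and locally uniformly. Thus $\|v\|_{H^1(B_{2R})}=1$, $v(0)=0$, and $v(x_*)\in\R$. Both $\varrho_n/\lambda_n$ and its convolution with $K_n$ converge weakly in $L^2$ to $2\re(\bar Uv)$. So $v$ solves \eqref{lin}.

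We check that $v$ is bounded. Write $v/U=\xi_\iy=\alpha_\iy+i\beta_\iy$, which is the limit of $\xi_n/\lambda_n$. By \eqref{ext}, $\alpha_\iy\in H^1$ and $\nabla\beta_\iy\in L^2$ on $\{|x|>2R\}$. Equation \eqref{lin} gives
\[
\Delta\alpha_\iy+2\re\Big(\frac{\nabla U}U\cdot\nabla\xi_\iy\Big)=2f^2\alpha_\iy,\qquad\dv\big(f^2\nabla\beta_\iy+2f^2\alpha_\iy\nabla\theta\big)=0.
\]
By the first equation, $\Delta\alpha_\iy\in L^2$ on this set. Interior $H^2$ estimates show that $\alpha_\iy$ is bounded on $\{|x|>3R\}$. By the second equation and \eqref{DG}, the oscillation of $\beta_\iy$ on large dyadic annuli is bounded. If $m(t)$ is the mean of $\beta_\iy$ on $\pl B_t$, the second equation also shows that $tf(t)^2m'(t)$ is constant. This constant is zero, because $\nabla\beta_\iy\in L^2$. Hence $\beta_\iy$ is bounded at infinity, and $v$ is bounded.

By ($K_4$), $v=k_0iU+k_1\pl_1U+k_2\pl_2U$ with real coefficients. Since $v(0)=f'(0)(k_1+ik_2)$, we have $k_1=k_2=0$. Since $v(x_*)=ik_0f(1)$ is real, $k_0=0$. This contradicts $\|v\|_{H^1(B_{2R})}=1$.

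\subsection{Proof of (iii)}
Normalize a ground state $u$ of degree $1$ by $u(0)=0$ and $e^{-i\theta}u\to1$ at infinity. By (i) and (ii), these conditions determine $u$. If $w$ is radial, then $e^{-i\gamma}u(e^{i\gamma}x)$, for $\gamma\in\R$, and $\overline{u(\bar x)}$ are ground states with the same normalization. They therefore equal $u$, and so $u=f_\mu(|x|)e^{i\theta}$ with $f_\mu$ real. The function $f_\mu$ has no zero on $(0,\iy)$ and tends to $1$, so it is positive. \qed

\end{document}
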